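# A short proof of the optimal error estimate for an energy-dissipative and length-preserving scheme for the Landau-Lifshitz-Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Landau-Lifshitz-Gilbert (LLG) equation have unit length and decreasing energy. Li, Li, Wang and Yang studied a linear finite difference projection scheme that inherits both properties. They proved convergence of order $O(\Delta t+h^2)$ when the time step is bounded above and below by powers of the mesh size. We give a short proof of their theorem by estimating the error directly in the discrete $H^1$ norm. The main step is a one-sided point-wise inequality, which shows that the renormalization is stable in this norm. The proof uses no inverse inequality and no a-priori assumption on the numerical solution, and it is the same in one, two and three dimensions. Under the same regularity hypothesis, it also gives a stronger conclusion: the rate holds in the discrete $L^\infty(0,T;H^1)$ norm, with no condition on $\Delta t$ or $h$.

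## 1. Introduction

The magnetization $m$ of a ferromagnet driven by the exchange field obeys the LLG equation
$$
m_t=P(m)\Delta m\quad\text{in }\Omega\times(0,T],\qquad P(m)\xi:=-\beta\, m\times\xi-\gamma\, m\times(m\times\xi), \tag{1.1}
$$
with $|m(\cdot,0)|=1$. Here $\gamma>0$ is the damping parameter, $\beta\in\mathbb R$, and $\Omega=(0,1)^d$ with $d\in\{1,2,3\}$. We impose periodic boundary conditions; the homogeneous Neumann condition is treated in Remark 4.1. Smooth solutions satisfy
$$
|m|=1,\qquad \frac{d}{dt}\,\frac12\|\nabla m\|_{L^2}^2=-\gamma\|m\times\Delta m\|_{L^2}^2 .
$$

A simple way to keep the first property in a computation is to normalize the solution after each time step. Error estimates for such projection methods go back to E and Wang [12]. An et al. [4] and Gui et al. [13] obtained optimal rates for fully discrete schemes, under conditions that couple $\Delta t$ and $h$. The tangent plane method of Alouges and Jaisson [3] and Alouges [2] can keep the energy decay as well. An et al. [5] proved an optimal $H^1$ estimate for its normalized version, again under a coupling condition.

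Starting from the semi-implicit projection method of Du et al. [10], Li, Li, Wang and Yang [15] considered the finite difference scheme
$$
\frac{\widetilde m^n-m^{n-1}}{\Delta t}=P(m^{n-1})\Delta_h\widetilde m^n,\qquad m^n=\frac{\widetilde m^n}{|\widetilde m^n|}. \tag{1.2}
$$
Their main theorem states that, for an exact solution with the regularity (4.1) below, the nodal error $e^n$ satisfies
$$
\|e^n\|_2^2+\Delta t\sum_{k=1}^n\|\nabla_he^k\|_2^2\le C(\Delta t^2+h^4), \tag{1.3}
$$
provided that $\Delta t$ and $h$ are small and that, for some $0<\epsilon_0<1$,
$$
h^2\lesssim\Delta t\lesssim h^{\epsilon_0}\quad(d=2),\qquad h^2\lesssim\Delta t\lesssim h^{1+\epsilon_0}\quad(d=3). \tag{1.4}
$$
Their proof is an $\ell^2$ estimate for a weak reformulation of (1.2), with nine nonlinear error terms. These terms require a discrete $W^{1,p}$ bound on the numerical solution with $p>d$. That bound comes from an induction hypothesis and inverse inequalities, which lead to (1.4).

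Two later works are closely related. Huang et al. [14] carried the argument over to mass-lumped finite elements, keeping the induction and the conditions (1.4). Cai and Yang [7] removed the coupling condition for the harmonic map heat flow, which is the case $\beta=0$, using mass-lumped elements on Cartesian meshes. Their proof is a bootstrap argument involving $L^\infty$ and $W^{1,4}$ bounds, and it leaves Landau-Lifshitz type equations to future work.

The purpose of this paper is to prove (1.3) without any bootstrap. The contributions are the following.

- We give a self-contained proof that consists of one estimate for each of the two stages of (1.2). The only bound on the numerical solution that enters these estimates is $|m^n|=1$.
- Under the regularity assumed in [15], we obtain $\max_n\|e^n\|_{H_h^1}\le C(\Delta t+h^2)$ for all $\Delta t$ and $h$. This implies (1.3), and it shows that (1.4) is unnecessary.

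We test the error equation with the discrete Laplacian of the intermediate error. This route is discussed in [15] and set aside, because the known $H^1$ estimate for the renormalization loses too much in each step. We resolve this difficulty as follows. The renormalization moves $\widetilde m^n$ by $-s\,m^n$, where $s\ge0$ is quadratic in the increment $\widetilde m^n-m^{n-1}$. Its effect on the error is therefore governed by an *upper* bound for $m^n\cdot\Delta_he^n$. Since the exact and numerical solutions both have unit length, this quantity contains no second differences of the error, and its quadratic part has a favorable sign. The result is Lemma 4.3, which we have not found in the literature.

The estimate for the linear stage draws on known ideas. An $H^1$ comparison that uses regularity of only one of the two solutions is the basis of the weak-strong uniqueness theorems of Dumas and Sueur [11] and Di Fratta et al. [9]. Splitting the discrete time derivative of the error into tangential and normal parts is familiar from the analysis of tangent plane schemes by Akrivis et al. [1]; see also Bartels et al. [6].

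Section 2 fixes the notation and records some standard facts. Section 3 recalls the basic properties of the scheme. The error estimate is proved in Section 4, and Section 5 concludes.

## 2. Some preliminaries

Let $\mathcal T_h$ be the uniform periodic grid of mesh size $h$ on $\Omega$, and set $\Delta t=T/N$ and $t^n=n\Delta t$. We write $y\sim x$ when $y$ runs over the $2d$ neighbors of a node $x$. For scalar or vector grid functions, $\nabla_h$ is the forward difference gradient, and
$$
\Delta_hf(x)=\frac1{h^2}\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad \langle f,g\rangle=h^d\sum_{x\in\mathcal T_h}f(x)\cdot g(x).
$$
The discrete norms are $\|f\|_p=(h^d\sum_x|f(x)|^p)^{1/p}$, $\|f\|_\infty=\max_x|f(x)|$, and $\|f\|_{H_h^1}^2=\|f\|_2^2+\|\nabla_hf\|_2^2$. Since $|\Omega|=1$, we have $\|f\|_p\le\|f\|_q$ for $p\le q$. Summation by parts reads
$$
-\langle\Delta_hf,g\rangle=\langle\nabla_hf,\nabla_hg\rangle . \tag{2.1}
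$$

We measure the gradient at a node by the scalar
$$
Df(x):=\Big(\frac1{2h^2}\sum_{y\sim x}|f(y)-f(x)|^2\Big)^{1/2}.
$$
For each $x$ this is a seminorm in $f$. Every edge has two endpoints, so $\|Df\|_2=\|\nabla_hf\|_2$.

**Lemma 2.1.** *If $fg$ denotes a scalar multiple or a dot product of grid functions, then*
$$
D(fg)\le\|f\|_\infty\,Dg+|g|\,Df . \tag{2.2}
$$
*If $|f|=1$ at every node, then*
$$
f\cdot\Delta_hf=-(Df)^2 . \tag{2.3}
$$

*Proof.* For (2.2), apply the triangle inequality to
$$
(fg)(y)-(fg)(x)=f(y)\big(g(y)-g(x)\big)+\big(f(y)-f(x)\big)g(x).
$$
For (2.3), sum the identity $f(x)\cdot(f(y)-f(x))=-\frac12|f(y)-f(x)|^2$ over $y\sim x$. ∎

All Sobolev spaces on $\Omega$ are spaces of periodic functions. For $d\le3$ we have the embeddings $H^1\subset L^4$, $H^2\subset W^{1,4}\subset C^0$ and $H^4\subset C^2$. We also use the Bramble-Hilbert lemma [8, Theorem 4.1.3]: on a cube, a bounded linear functional on $W^{k,p}$ that vanishes on polynomials of degree less than $k$ is bounded by a multiple of the seminorm $|\cdot|_{W^{k,p}}$.

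**Lemma 2.2.** *For a grid function $f$ and a periodic function $\varphi$, with $C$ independent of $h$,*
$$
\|f\|_4\le C\|f\|_{H_h^1},\qquad \|D\varphi\|_4\le C\|\varphi\|_{H^2},\qquad \|\Delta_h\varphi-\Delta\varphi\|_2\le Ch^2\|\varphi\|_{H^4}. \tag{2.4}
$$

*Proof.* The first bound is the embedding $H^1\subset L^4$ applied to the piecewise multilinear interpolant of $f$. The $L^4$ and $H^1$ norms of this interpolant are equivalent to the discrete ones, by scaling on each cell.

For the other two bounds, let $Q_x=x+(-h,h)^d$. After rescaling $Q_x$ to $(-1,1)^d$, the functional $\varphi(y)-\varphi(x)$ is bounded on $W^{1,4}$ and vanishes on constants. Likewise, $h^2(\Delta_h\varphi-\Delta\varphi)(x)$ is bounded on $H^4$ and vanishes on cubic polynomials. The Bramble-Hilbert lemma gives
$$
D\varphi(x)\le Ch^{-d/4}|\varphi|_{W^{1,4}(Q_x)},\qquad |(\Delta_h\varphi-\Delta\varphi)(x)|\le Ch^{2-d/2}|\varphi|_{H^4(Q_x)} .
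$$
Raise these to the fourth and second power, respectively, and sum over $x$. Each point lies in at most $2^d$ of the cubes, so (2.4) follows. ∎

## 3. Semi-implicit projection scheme

For a unit vector $m$, let $\xi_T=\xi-(m\cdot\xi)m$ be the tangential part of $\xi\in\mathbb R^3$, and put $\kappa=(\beta^2+\gamma^2)^{1/2}$. Then $P(m)\xi=\gamma\xi_T-\beta\,m\times\xi_T$, so that
$$
m\cdot P(m)\xi=0,\qquad \xi\cdot P(m)\xi=\xi_T\cdot P(m)\xi=\gamma|\xi_T|^2,\qquad |P(m)\xi|=\kappa|\xi_T| . \tag{3.1}
$$
For two unit vectors $m$ and $u$, the definition in (1.1) gives
$$
|P(m)\xi-P(u)\xi|\le(|\beta|+2\gamma)\,|m-u|\,|\xi| . \tag{3.2}
$$

With the notation $v^n=(\widetilde m^n-m^{n-1})/\Delta t$, the linear stage of (1.2) is $v^n=P(m^{n-1})\Delta_h\widetilde m^n$. The following properties are known from [10, 15]. We include the proof for completeness.

**Theorem 3.1.** *If $|m^0|=1$, the scheme (1.2) has a unique solution. It satisfies $|m^n|=1$,*
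$$
m^{n-1}\cdot v^n=0,\qquad |\widetilde m^n|^2=1+\Delta t^2|v^n|^2, \tag{3.3}
$$
*and $\|\nabla_hm^n\|_2\le\|\nabla_hm^{n-1}\|_2$.*

*Proof.* Let $|m^{n-1}|=1$, and suppose that $f=\Delta t\,P(m^{n-1})\Delta_hf$. Testing with $-\Delta_hf$ and using (2.1) and (3.1) gives $\|\nabla_hf\|_2^2\le0$. Hence $\Delta_hf=0$, and so $f=0$. The linear stage is therefore uniquely solvable. The first identity in (3.1) gives (3.3), and in particular $m^n$ is well defined.

Testing the linear stage with $-\Delta_h\widetilde m^n$ gives $\langle\nabla_hv^n,\nabla_h\widetilde m^n\rangle\le0$, whence $\|\nabla_h\widetilde m^n\|_2\le\|\nabla_hm^{n-1}\|_2$. Since $|\widetilde m^n|\ge1$, the normalization is the nearest-point projection onto the closed unit ball, which is 1-Lipschitz. Thus $\|\nabla_hm^n\|_2\le\|\nabla_h\widetilde m^n\|_2$. ∎

## 4. Error estimate

As in [15], we assume that (1.1) has a solution $m_e$, with $|m_e|=1$, such that
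$$
m_e\in H^2(0,T;C(\overline\Omega))\cap C^1([0,T];H^2(\Omega))\cap L^\infty(0,T;H^4(\Omega)). \tag{4.1}
$$
The scheme starts from the nodal values of $m_e(\cdot,0)$. From now on, constants depend only on $\beta$, $\gamma$, $T$, $d$ and the norms in (4.1).

### 4.1. Proof process

Let $u^n$ be the restriction of $m_e(\cdot,t^n)$ to the grid. We define its difference quotient and the truncation error by
$$
w^n=\frac{u^n-u^{n-1}}{\Delta t},\qquad R^n=w^n-P(u^n)\Delta_hu^n .
$$
The error functions are
$$
e^n=m^n-u^n,\qquad \widetilde e^{\,n}=\widetilde m^n-u^n,\qquad z^n=\frac{\widetilde e^{\,n}-e^{n-1}}{\Delta t}=v^n-w^n .
$$
The regularity assumption enters only through the next lemma.

**Lemma 4.1 (Consistency).** *We have*
$$
\|Du^n\|_\infty+\|\Delta_hu^n\|_\infty+\|w^n\|_\infty+\|Dw^n\|_4\le C, \tag{4.2}
$$
$$
\Delta t\sum_{n=1}^N\|R^n\|_2^2\le C(\Delta t^2+h^4). \tag{4.3}
$$

*Proof.* Since $m_e$ is continuous in time with values in $H^2$, weak compactness shows that its $H^4$ bound holds at every $t\in[0,T]$. The embedding $H^4\subset C^2$ and Taylor's formula then bound the first two terms of (4.2). The function $w^n$ is the restriction of the mean of $\partial_tm_e$ over $(t^{n-1},t^n)$. This mean is bounded in $H^2$, so the embedding $H^2\subset C^0$ and (2.4) bound the last two terms.

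By (1.1), at the nodes we have
$$
R^n=-\frac1{\Delta t}\int_{t^{n-1}}^{t^n}(t-t^{n-1})\,\partial_{tt}m_e\,dt+P(u^n)\big(\Delta m_e(t^n)-\Delta_hu^n\big).
$$
The Cauchy-Schwarz inequality and (2.4) give
$$
\|R^n\|_2^2\le2\Delta t\int_{t^{n-1}}^{t^n}\|\partial_{tt}m_e\|_{C(\overline\Omega)}^2\,dt+Ch^4 ,
$$
and (4.3) follows by summation. ∎

We now estimate the two stages of the scheme in turn.

**Lemma 4.2 (Linear stage).** *With $c_0=\gamma/(2\kappa^2)$, for $1\le n\le N$,*
$$
\|\widetilde e^{\,n}\|_{H_h^1}^2+c_0\Delta t\|z^n\|_2^2\le\|e^{n-1}\|_{H_h^1}^2+C\Delta t\Big(\|\widetilde e^{\,n}\|_{H_h^1}^2+\|e^{n-1}\|_{H_h^1}^2+\Delta t^2+\|R^n\|_2^2\Big). \tag{4.4}
$$

*Proof.* Write $m=m^{n-1}$, and drop the index $n$ from $\widetilde e^{\,n}$, $z^n$ and $w^n$. Tangential parts are taken with respect to $m$. Subtracting the definition of $R^n$ from the scheme gives the error equation
$$
z=P(m)\Delta_h\widetilde e+g,\qquad g=\big(P(m)-P(u^n)\big)\Delta_hu^n-R^n . \tag{4.5}
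$$
Since $m-u^n=e^{n-1}-\Delta t\,w$, the bounds (3.2) and (4.2) imply
$$
\|g\|_2\le C\big(\|e^{n-1}\|_2+\Delta t\big)+\|R^n\|_2 . \tag{4.6}
$$

Next we bound the normal part $q=(m\cdot z)m$ of $z$. Set
$$
\bar u=\tfrac12(u^n+u^{n-1}),\qquad a=m-\bar u=e^{n-1}-\tfrac12\Delta t\,w .
$$
We have $m\cdot v^n=0$ by (3.3), and $\bar u\cdot w=0$ because $|u^n|=|u^{n-1}|$. Hence $q=-(a\cdot w)\,m$. Apply (2.2) twice, and use $Dm\le Da+D\bar u$, the bound $|a|\le2$, and (4.2):
$$
\begin{aligned}
Dq&\le D(a\cdot w)+|a\cdot w|\,Dm\\
&\le\|w\|_\infty Da+|a|\,Dw+\|w\|_\infty|a|\,(Da+D\bar u)\le C(Da+|a|)+|a|\,Dw .
\end{aligned}
$$
Hölder's inequality, (2.4) and (4.2) now give
$$
\|\nabla_hq\|_2\le C\|a\|_{H_h^1}+\|a\|_4\|Dw\|_4\le C\|a\|_{H_h^1}\le C\big(\|e^{n-1}\|_{H_h^1}+\Delta t\big). \tag{4.7}
$$

Finally, let $p=(\Delta_h\widetilde e)_T$. By (4.5) and (3.1), at every node,
$$
z\cdot\Delta_h\widetilde e=z\cdot p+q\cdot\Delta_h\widetilde e=\gamma|p|^2+g\cdot p+q\cdot\Delta_h\widetilde e,\qquad |z|\le\kappa|p|+|g| . \tag{4.8}
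$$
Summing the identity over the grid and using (2.1), we obtain
$$
\langle\nabla_hz,\nabla_h\widetilde e\rangle+\gamma\|p\|_2^2=-\langle g,p\rangle+\langle\nabla_hq,\nabla_h\widetilde e\rangle .
$$
Add $\langle z,\widetilde e\rangle$ to both sides and recall that $z=(\widetilde e-e^{n-1})/\Delta t$. The inequality in (4.8) and Young's inequality yield
$$
\begin{aligned}
\frac{\|\widetilde e\|_{H_h^1}^2-\|e^{n-1}\|_{H_h^1}^2}{2\Delta t}+\gamma\|p\|_2^2
&\le\|g\|_2\|p\|_2+\|\nabla_hq\|_2\|\nabla_h\widetilde e\|_2+\big(\kappa\|p\|_2+\|g\|_2\big)\|\widetilde e\|_2\\
&\le\frac\gamma2\|p\|_2^2+C\Big(\|g\|_2^2+\|\nabla_hq\|_2^2+\|\widetilde e\|_{H_h^1}^2\Big).
\end{aligned}
$$
By (4.8) again, $\gamma\|p\|_2^2\ge c_0\|z\|_2^2-2c_0\|g\|_2^2$. Multiplying the last display by $2\Delta t$ and inserting (4.6) and (4.7) gives (4.4). ∎

**Lemma 4.3 (Renormalization stage).** *For $1\le n\le N$,*
$$
\|e^n\|_{H_h^1}^2\le\|\widetilde e^{\,n}\|_{H_h^1}^2+C\Delta t^2\|z^n\|_2^2+C\Delta t\Big(\|e^n\|_{H_h^1}^2+\Delta t^2\Big). \tag{4.9}
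$$

*Proof.* All quantities are taken at level $n$, and we omit the index. With $s=|\widetilde m|-1$ we have $\widetilde e=e+sm$. By (3.3) and $v=z+w$,
$$
0\le s\le\tfrac12\Delta t^2|v|^2\le\Delta t^2\big(|z|^2+|w|^2\big). \tag{4.10}
$$
Expand $\|e+sm\|_{H_h^1}^2$, discard $\|sm\|_{H_h^1}^2$, and sum by parts. Since $m\cdot e=1-m\cdot u\ge0$, we get
$$
\|e\|_{H_h^1}^2-\|\widetilde e\|_{H_h^1}^2\le-2\langle sm,\,e-\Delta_he\rangle\le2\langle s,\,m\cdot\Delta_he\rangle . \tag{4.11}
$$
Now apply (2.3) to both $m$ and $u$:
$$
m\cdot\Delta_he=m\cdot\Delta_hm-(u+e)\cdot\Delta_hu=(Du)^2-(Dm)^2-e\cdot\Delta_hu . \tag{4.12}
$$
The difference $(Du)^2-(Dm)^2$ is at most $(Du)^2$. It is also at most $2\,Du\,(Du-Dm)\le2\,Du\,De$. Together with $|e|\le2$ and (4.2), this gives the one-sided bound
$$
m\cdot\Delta_he\le C\min\{1,\ De+|e|\}. \tag{4.13}
$$
Multiply (4.13) by $s\ge0$ and use (4.10). We take the first entry of the minimum against $|z|^2$, and the second against $|w|^2\le C$:
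$$
\langle s,\,m\cdot\Delta_he\rangle\le C\Delta t^2\big(\|z\|_2^2+\|De\|_1+\|e\|_1\big)\le C\Delta t^2\big(\|z\|_2^2+\|e\|_{H_h^1}\big).
$$
Since $2\Delta t^2\|e\|_{H_h^1}\le\Delta t\,(\|e\|_{H_h^1}^2+\Delta t^2)$, substitution into (4.11) proves (4.9). ∎

The main result follows by combining the two lemmas.

**Theorem 4.4.** *Let $d\in\{1,2,3\}$, $\gamma>0$ and $\beta\in\mathbb R$, and let the exact solution of (1.1) satisfy (4.1). There is a constant $\hat C$, independent of $h$ and $\Delta t$, such that the solution of (1.2) satisfies*
$$
\max_{0\le n\le N}\Big(\|e^n\|_2^2+\|\nabla_he^n\|_2^2\Big)\le\hat C(\Delta t^2+h^4) \tag{4.14}
$$
*for all $h$ and $\Delta t$. In particular, (1.3) holds for $1\le n\le N$ with $C=(1+T)\hat C$, whether or not (1.4) is satisfied.*

*Proof.* Write $X_n=\|e^n\|_{H_h^1}^2$. Let $K$ be a common value for the constants $C$ in (4.4) and (4.9), and put $\theta=K\Delta t$.

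Suppose first that $\theta\le\min\{\frac12,c_0\}$. Applying (4.9) and then (4.4), we obtain
$$
\begin{aligned}
(1-\theta)^2X_n&\le(1-\theta)\|\widetilde e^{\,n}\|_{H_h^1}^2+c_0\Delta t\|z^n\|_2^2+\theta\Delta t^2\\
&\le(1+\theta)X_{n-1}+\theta\big(2\Delta t^2+\|R^n\|_2^2\big).
\end{aligned}
$$
For $\theta\le\frac12$ we have $(1+\theta)(1-\theta)^{-2}\le\exp(5\theta)$. Iterating from $X_0=0$ gives
$$
X_n\le K\exp(5KT)\Big(2T\Delta t^2+\Delta t\sum_{k=1}^N\|R^k\|_2^2\Big),
$$
and (4.14) follows from (4.3).

In the remaining case, $\Delta t$ is bounded below by a fixed positive constant. Theorem 3.1 and (4.2) then give
$$
X_n\le4+\big(\|\nabla_hu^0\|_2+\|\nabla_hu^n\|_2\big)^2\le C\le C'\Delta t^2 .
$$
This proves (4.14) in all cases. Summing it in time gives (1.3). ∎

**Remark 4.1.** The theorem also holds for the homogeneous Neumann condition on the cube, discretized with mirror ghost values. To see this, extend the exact and numerical solutions evenly to functions of period 2. By uniqueness in Theorem 3.1, the extended numerical solution solves the periodic scheme. The value of the period affects only the constants in the proof.

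The extension of $m_e$ satisfies (4.1) provided that $\partial_\nu m_e$, $\partial_\nu\partial_tm_e$ and $\partial_\nu^3m_e$ vanish on each face. The first two vanish by the boundary condition. For the third, write (1.1) as
$$
\Delta m_e=\kappa^{-2}\big(\gamma\,\partial_tm_e+\beta\,m_e\times\partial_tm_e\big)-|\nabla m_e|^2m_e .
$$
On a flat face all tangential derivatives of $\partial_\nu m_e$ vanish. Hence each term on the right has zero normal derivative, and $\partial_\nu^3m_e=\partial_\nu\Delta m_e=0$.

### 4.2. Further insights

A bootstrap is normally needed to control terms that are superlinear in the error. In the proof above, two such terms could have required one. The first is $|a|\,Da$ in the bound for $Dq$, and it is at most $2\,Da$ by the length constraint. The second is the term $-(De)^2$ obtained on expanding $(Du)^2-(Dm)^2$ in (4.12), and it has the right sign. This is why the error never has to be shown small in advance, and why no relation between $\Delta t$ and $h$ arises.

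Both entries of the minimum in (4.13) are used. The first allows the part of $s$ that comes from $z^n$ to be absorbed by the dissipation in (4.4). If it were used for the part coming from $w^n$ as well, each step would add $O(\Delta t^2)$ to the squared error, and the temporal order would drop to one half. The second entry supplies the extra factor of the error that restores first order.

The argument relies on $\gamma>0$, on the nonnegative weights in the stencil of $\Delta_h$, and on second-order consistency in $\ell^2$. The last property generally fails on nonuniform meshes. Theorem 4.4 therefore does not contain the finite element results of [7, 14], which allow more general meshes and assume less spatial regularity.

## 5. Conclusion

We have proved the optimal error estimate of [15] for the semi-implicit projection scheme by a direct $H^1$ argument. The linear stage is estimated with the discrete Laplacian of the error, and the renormalization stage with the point-wise identity (4.12). The weak reformulation, the inverse inequalities and the a-priori assumption of the original proof are not needed. The resulting estimate controls the discrete gradient of the error uniformly in time, for every time step and mesh size.
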